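\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bk}{\boldsymbol{k}}
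\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\fps}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Const}{Const}

\title[Unit cleansing of multitangent functions]{A proof of Bouillot's unit-cleansing conjecture for multitangent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bouillot's unit-cleansing conjecture: every convergent multitangent function is a rational linear combination of multitangent functions of the same weight whose indices have no entry equal to $1$.
The proof also shows that finite and symmetric multiple zeta values are spanned by those whose indices consist of ones and twos.
The main ingredient is a recursion modulo $4$ for generators of the motivic Lie algebra, which we derive from the pentagon equation.
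\end{abstract}

\maketitle

\section{Introduction}

In this paper we settle a conjecture of Bouillot, according to which the entry $1$ can be eliminated from the indices of multitangent functions.

An \emph{index} is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers. Its weight is $k_1+\cdots+k_r$ and its depth is $\dep(\bk):=r$. If $r\ge1$ and $k_1,k_r\ge2$, the \emph{multitangent function} of index $\bk$ is
\[
\Psi_{\bk}(z):=\sum_{-\infty<n_1<\cdots<n_r<\infty}\frac{1}{(z+n_1)^{k_1}\cdots(z+n_r)^{k_r}}
\qquad(z\in\mathbb{C}\setminus\Z).
\]
These functions occur in \'Ecalle's analytic invariants of diffeomorphisms tangent to the identity, and in the Fourier expansions of multiple Eisenstein series. They are bilateral counterparts of the multiple zeta values (MZVs)
\[
\zeta(\bk):=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\qquad(k_r\ge2).
\]
Let $\cZ_k$ be the $\Q$-span of the MZVs of weight $k$, with $\cZ_0=\Q$. For $k\ge2$, put
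\begin{align*}
\cT_k&:=\Span_{\Q}\{\Psi_{k_1,\dots,k_r}\mid k_1+\cdots+k_r=k,\ k_1,k_r\ge2\},\\
\cT_k^{\ge2}&:=\Span_{\Q}\{\Psi_{k_1,\dots,k_r}\mid k_1+\cdots+k_r=k,\ k_1,\dots,k_r\ge2\}.
\end{align*}
Bouillot's reduction theorem \cite[Theorem~3]{Bouillot} gives the second of the inclusions
\begin{equation}\label{eq:inclusions}
\cT_k^{\ge2}\subset\cT_k\subset\bigoplus_{s=2}^{k}\cZ_{k-s}\Psi_s .
\end{equation}

Bouillot conjectured that both inclusions are equalities. For the second one, this is \cite[Conjecture~2]{Bouillot}. Hirose \cite{HiroseMultitangent} deduced it from a theorem of Yasuda \cite{Yasuda}, by an argument that uses indices with arbitrarily many ones. The equality $\cT_k^{\ge2}=\cT_k$ is the \emph{unit-cleansing conjecture} \cite[Conjecture~5]{Bouillot}, which to our knowledge has remained open. Two simple instances are $\Psi_{2,1,2}=0$ and $\Psi_{2,1,1,2}=\frac12\Psi_{2,2,2}$. The analogous statement for MZVs is known from the work of \'Ecalle \cite{Ecalle} and of Brown \cite{Brown}, and Hirose, Maesaka, Seki and Watanabe \cite{HMSW} proved it with integer coefficients. Our main result is the following.

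\begin{theorem}\label{thm:main}
For every $k\ge2$, we have
\[
\cT_k^{\ge2}=\cT_k=\bigoplus_{s=2}^{k}\cZ_{k-s}\Psi_s .
\]
\end{theorem}

We deduce this from a sharper statement about the coefficient of $\Psi_2$. Write $\langle f,w\rangle$ for the coefficient of a word $w$ in a noncommutative series $f$. Let $\Phi\in\mathbb{R}\fps{x,y}$ be the Drinfeld associator, written as the unique group-like series with $\Phi(x,0)=\Phi(0,y)=1$ and
\[
\langle\Phi,\,yx^{k_1-1}\cdots yx^{k_r-1}\rangle=(-1)^r\zeta(k_1,\dots,k_r)\qquad(k_r\ge2).
\]
As observed in \cite[Section~2.1]{HiroseMultitangent}, the reduction theorem can be written as
\begin{equation}\label{eq:reduction}
\Psi_{\bk}=(-1)^{r-1}\sum_{s\ge2}\bigl\langle\Phi^{-1}x^{s-1}\Phi,\ x^{k_1-1}yx^{k_2-1}\cdots yx^{k_r-1}\bigr\rangle\,\Psi_s .
\end{equation}
Let $\cH=\bigoplus_k\cH_k$ be the algebra of motivic MZVs, let $\Phi^{\m}\in\cH\fps{x,y}$ be the motivic lift of $\Phi$, and put $\cA:=\cH/\zeta^{\m}(2)\cH$. The coefficient of $\Psi_2$ in \eqref{eq:reduction} is the period of
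\[
c(\bk):=(-1)^{r-1}\bigl\langle(\Phi^{\m})^{-1}x\,\Phi^{\m},\ x^{k_1-1}yx^{k_2-1}\cdots yx^{k_r-1}\bigr\rangle\in\cH .
\]
Let $\mathbb{J}_k$ be the set of indices of weight $k$ with entries in $\{2,3,5\}$ in which $5$ occurs at most once.

\begin{theorem}\label{thm:motivic}
For every $k\ge0$, the space $\cA_k$ is spanned by the classes of $c(\bk)$ with $\bk\in\mathbb{J}_{k+2}$.
\end{theorem}

The proof is $2$-adic. Put $\Lambda:=\Z_{(2)}$ and $\h:=\Lambda\langle x,y\rangle$. Let $\g=\bigoplus_n\g_n\subset\Q\langle x,y\rangle$ be the motivic Lie algebra and $\{\,,\}$ the Ihara bracket; see Section~\ref{sec:motivic}. Let $\Sq$ be the algebra endomorphism of $\h$ given by $x\mapsto x+x^2$ and $y\mapsto y+y^2$, and let $\Sq^j$ be its component that raises the degree by $j$. Finally, put
\[
\tau:=[y,x].
\]
This element does not belong to $\g$. Nevertheless, after a correction, it acts on $\g$ modulo $4$.

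\begin{theorem}\label{thm:raising}
Let $n\ge3$ be odd and let $\psi\in\g_n\cap\h$. Then there exists $\psi'\in\g_{n+2}\cap\h$ such that
\[
\psi'\equiv\{\tau,\psi\}+2\,\Sq^2(\psi)\pmod{4\h}.
\]
\end{theorem}

The argument runs as follows. We first show that the operator in Theorem~\ref{thm:raising} preserves the pentagon equation modulo $4$. Using the key step of Hirose's $2$-adic refinement of Brown's theorem \cite{HiroseHoffman}, in the form given by Seki \cite{SekiExposition}, we lift the resulting solutions to characteristic zero. Iteration produces elements $\sigma_3,\sigma_5,\dots$ of $\g$ that are explicit modulo $4$. They act by derivations on the free algebra whose words are the indices without ones. Theorem~\ref{thm:motivic} then follows from a linear independence statement for this action, which we verify in a small quotient where the derivations become inner.

\begin{remark}
Congruences modulo $2$ are not enough for this argument. Modulo $2$, the elements whose independence we need are Lie polynomials in two letters, and they satisfy many relations. The term $2\,\Sq^2(\psi)$ introduces a third letter that separates them. This is the origin of the entry $5$ in Theorem~\ref{thm:motivic}. The method gives rational coefficients, as the conjecture asks, and we make no claim about their integrality.
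\end{remark}

\begin{remark}
Proposition~\ref{prop:rigidity} below restates Hirose's theorem in terms of the pentagon equation, following Furusho \cite{Furusho}; see also \cite{OpenAI} for the earlier proof of the Deligne--Drinfeld conjecture. The derivations $\delta_\psi$ of Section~\ref{sec:raising} go back to Drinfeld \cite{Drinfeld} and Ihara \cite{Ihara}. The idea of producing the odd generators by repeated commutators with one extra element appears, for Galois groups, in the work of Sharifi \cite{Sharifi}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:motivic} also implies that finite and symmetric MZVs are spanned by the values with entries in $\{1,2\}$; see Corollary~\ref{cor:finite}. This refines Yasuda's theorem. It is different from Seki's recent theorem \cite{SekiZhao}, in which the indices have the form $(k_1,\dots,k_r,2,1)$ with $k_i\in\{2,3\}$.
\end{remark}

\section{Preliminaries}

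In this section we fix our conventions, state the results that we quote, and prove some elementary formulas. Coefficient rings are commutative, and $\epsilon$ denotes a variable with $\epsilon^2=0$. The words ``primitive'' and ``group-like'' refer to the coproduct for which $x$ and $y$ are primitive. We call $f$ \emph{antisymmetric} if $f(y,x)=-f(x,y)$.

\subsection{The pentagon equation}

Let $\cF$ be the free associative $\Lambda$-algebra on letters $b_i$ of degree one, $i\in\Z/5\Z$. For a polynomial or series $f$ in $x,y$, put
\[
f^{[i]}:=f(b_{i-1},b_{i+1}).
\]
Let $J\subset\cF$ be the ideal generated by the five commutators $[b_i,b_{i+1}]$ and by
\[
\omega:=\tau^{[1]}+\cdots+\tau^{[5]}.
\]
The quotient $\cF/J$ is the enveloping algebra of the pure sphere braid Lie algebra on five strands. We also use the generators
\[
t_{12}:=b_5,\quad t_{23}:=b_2,\quad t_{34}:=b_4,\quad t_{13}:=b_1-b_5-b_2,\quad t_{24}:=b_3-b_2-b_4 .
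\]

\begin{lemma}\label{lem:presentation}
The algebra $\cF/J$ is defined by the relations
\begin{equation}\label{eq:relations}
\begin{aligned}
[t_{13},t_{12}]&=-[t_{13},t_{23}]=[t_{12},t_{23}], &\qquad [t_{13},t_{24}]&=0,\\
[t_{34},t_{23}]&=-[t_{34},t_{24}]=[t_{23},t_{24}], & [t_{34},t_{12}]&=0.
\end{aligned}
\end{equation}
In particular, it is a free $\Lambda$-module.
\end{lemma}

\begin{proof}
The relations $[b_i,b_{i+1}]=0$ are equivalent to the five relations other than $[t_{13},t_{24}]=0$. Modulo these, $[t_{13},t_{24}]=-\omega$. The relations \eqref{eq:relations} say that $t_{13}$ and $t_{34}$ act by prescribed derivations on $\Lambda\langle t_{12},t_{23},t_{24}\rangle$. Thus $\cF/J$ is the smash product of this algebra with $\Lambda\langle t_{13},t_{34}\rangle$.
\end{proof}

\begin{definition}
Let $R$ be a $\Lambda$-algebra. A series $\phi\in R\fps{x,y}$ is \emph{pentagonal} if
\begin{itemize}
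\item[(P1)] $\phi$ is group-like and $\phi(x,0)=\phi(0,y)=1$;
\item[(P2)] $\phi(x,y)\phi(y,x)=1$;
\item[(P3)] $\Pi(\phi):=\phi^{[1]}\phi^{[2]}\phi^{[3]}\phi^{[4]}\phi^{[5]}$ equals $1$ in the degree completion of $R\otimes\cF/J$.
\end{itemize}
\end{definition}

By (P1), the value $\phi(a,b)$ does not change when an element commuting with $a$ and $b$ is added to either argument. By (P2), condition (P3) reads
\[
\phi(b_1,b_4)\phi(b_5,b_3)=\phi(b_5,b_2)\phi(b_1,b_3)\phi(b_2,b_4).
\]
Hence a pentagonal series satisfies
\begin{equation}\label{eq:pentagon}
\phi(t_{13}+t_{23},t_{34})\,\phi(t_{12},t_{23}+t_{24})
=\phi(t_{12},t_{23})\,\phi(t_{12}+t_{13},t_{24}+t_{34})\,\phi(t_{23},t_{34}).
\end{equation}
This is the pentagon equation of \cite{Drinfeld} with all products reversed, in accordance with our order of summation.

\subsection{The Ihara action and motivic MZVs}\label{sec:motivic}

For a series $g$ with constant term $1$, let $\theta_g$ be the substitution $x\mapsto g^{-1}xg$, $y\mapsto y$. The Ihara product is $g\star f:=g\,\theta_g(f)$, and it satisfies $\theta_{g\star g'}=\theta_g\theta_{g'}$. For a polynomial $\psi$, let $D_\psi$ be the derivation with $D_\psi(x)=[x,\psi]$ and $D_\psi(y)=0$, and put
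\[
\psi\circ f:=\psi f+D_\psi(f),\qquad \{\psi,\chi\}:=\psi\circ\chi-\chi\circ\psi .
\]
Then $\theta_{1+\epsilon\psi}=1+\epsilon D_\psi$ and $(1+\epsilon\psi)\star f=f+\epsilon\,\psi\circ f$.

Suppose that $\psi$ is primitive, antisymmetric, and satisfies $\psi(x,0)=0$. Then $f\mapsto\psi\circ f$ is a coderivation. If $\iota$ exchanges $x$ and $y$, we have
\[
\iota(\psi\circ f)=D_\psi(\iota f)-(\iota f)\psi .
\]
It follows that $\phi\mapsto\phi+\epsilon\,\psi\circ\phi$ preserves (P1) and (P2). It also follows that the Ihara bracket of two such elements is primitive and antisymmetric.

Define $d_k$ by $\sum_kd_kX^k=(1-X^2-X^3)^{-1}$. Thus $d_k$ is the number of indices of weight $k$ with entries in $\{2,3\}$. We use the following facts on motivic MZVs; for the associator relations, see also \cite[Chapter~25]{Andre}.

\begin{theorem}[{\cite{DG,Brown}}]\label{thm:facts}
The coefficients of degree $k$ of $\Phi^{\m}$ span $\cH_k$, and the period homomorphism $\cH\to\mathbb{R}$ sends $\Phi^{\m}$ to $\Phi$. Moreover, the following hold.
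\begin{enumerate}
\item The series $\Phi^{\m}$ is pentagonal, and $\dim_{\Q}\cH_k=d_k$.
\item Identify a point of $\mathcal{M}:=\Spec\cH$, or of $\mathcal{G}:=\Spec\cA\subset\mathcal{M}$, with the corresponding specialization of $\Phi^{\m}$. Then $\mathcal{G}$ is a prounipotent group under $\star$, and $\mathcal{G}\star\mathcal{M}\subset\mathcal{M}$.
\item The graded Lie algebra $\g$ of $\mathcal{G}$ is free on one generator in each odd degree $n\ge3$. In particular, $\dim_{\Q}\cA_k$ is the number of tuples of odd integers $\ge3$ with sum $k$.
\end{enumerate}
\end{theorem}

Concretely, $\g_n$ consists of the homogeneous $\psi$ of degree $n$ with $1+\epsilon\psi\in\mathcal{G}(\Q[\epsilon])$. Every $\psi\in\g_n\cap\h$ is therefore primitive and antisymmetric, and $\sum_i\psi^{[i]}\in J$ by Lemma~\ref{lem:presentation}.

We shall need the first terms of $\Phi$. The evaluations $\zeta(1,2)=\zeta(3)$ and
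\[
\zeta(4)=\zeta(1,1,2)=\tfrac25\zeta(2)^2,\qquad \zeta(1,3)=\tfrac1{10}\zeta(2)^2,\qquad \zeta(2,2)=\tfrac3{10}\zeta(2)^2
\]
give
\begin{equation}\label{eq:expansion}
\Phi=1-\zeta(2)\tau+\zeta(3)\sigma_3+\frac{\zeta(2)^2}{10}\bigl(5\tau^2-D_\tau(\tau)+4\ad(x)^3y-4\ad(y)^3x\bigr)+\cdots,
\end{equation}
where $D_\tau(\tau)=[y,[x,\tau]]$ and
\[
\sigma_3:=[y,[y,x]]-[x,[x,y]].
\]
The element $\sigma_3$ spans $\g_3$.

\subsection{Pentagonal series in characteristic two}

We write $\phi_k$ for the part of degree $k$ of a series $\phi$, and we apply linear forms to a series coefficientwise. Put
\[
V_k:=\{\lambda(\Phi^{\m}_k)\mid\lambda\in\operatorname{Hom}_{\Q}(\cH_k,\Q)\}\cap\h .
\]
This is a saturated submodule of $\h$ of rank $d_k$, and it contains $\g_k\cap\h$. By Theorem~\ref{thm:facts}(2), we have $\sigma_3\circ V_k\subset V_{k+3}$.

Let $\cV_k\subset\F_2\langle x,y\rangle$ be the span of all elements $\ell(\phi_k)$, where $\phi$ is a pentagonal series over an $\F_2$-algebra $R$ and $\ell\colon R\to\F_2$ is linear. Put $\cV:=\bigoplus_k\cV_k$.

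To compare $V_k$ with $\cV_k$, we quote a combinatorial result. In this subsection only, $z$ is a third letter. For $t\in\{x,z\}$, define a linear operator on $\Z\langle x,y,z\rangle$ by
\[
\partial_t(a_1\cdots a_k):=\sum_{i=1}^k\bigl(\mathbf{1}_{\{a_i,a_{i+1}\}=\{y,t\}}-\mathbf{1}_{\{a_{i-1},a_i\}=\{y,t\}}\bigr)a_1\cdots\widehat{a_i}\cdots a_k,
\]
where $a_0:=x$ and $a_{k+1}:=y$. For a word $v=v_1\cdots v_m$ in $x,z$, put $\partial_v:=\partial_{v_1}\cdots\partial_{v_m}$. Let $\Const$ be the substitution $z\mapsto0$. Let $o(\bk)$ denote the number of odd entries of $\bk$.

\begin{lemma}[{\cite[Proposition~2.8 and Lemma~2.4]{SekiExposition}, after \cite{HiroseHoffman}}]\label{lem:sharp}
Let $\bk=(k_1,\dots,k_r)$ be an index of weight $k$ with $k_r\ge2$, and put $w:=zx^{k_1-1}\cdots zx^{k_r-1}$. There exists $w^\sharp\in\Z\langle x,y,z\rangle$, homogeneous of degree $k$, with the following properties.
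\begin{enumerate}
\item Every word occurring in $w^\sharp$ has no factor $xx$, contains at least $(k-o(\bk))/2$ letters $x$, and ends in $xz^m$ for some $m\ge0$.
\item For every word $v$ in $x,z$, including the empty word, $\Const(\partial_vw^\sharp)\equiv\mathbf{1}_{v=w}\pmod 2$.
\item The element $w^\sharp|_{z\to y}$ belongs to $y\,\Z\langle x,y\rangle\,x$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:rigidity}
The space $\cV_k$ is the reduction of $V_k$ modulo $2$. In particular, $\dim_{\F_2}\cV_k=d_k$.
\end{proposition}

\begin{proof}
The $\Lambda$-span $\cH_\Lambda$ of the coefficients of $\Phi^{\m}$ is a ring. Since $\cF/J$ is free, $\Phi^{\m}$ is pentagonal over $\cH_\Lambda$, and hence over $\cH_\Lambda/2\cH_\Lambda$. So $\cV_k$ contains the reduction of $V_k$, which has dimension $d_k$. It remains to show that $\dim\cV_k\le d_k$. This is clear for $k\le1$, so let $k\ge2$.

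We construct a representation of $\cF/J$ on $\F_2\langle x,y,z\rangle$. For a letter $a$, let $\rho_a$ delete the last letter of a word if that letter is $a$, and send the word to zero otherwise. Set
\[
t_{12}\mapsto\rho_x,\quad t_{23}\mapsto\rho_y,\quad t_{24}\mapsto\rho_z,\quad t_{13}\mapsto\partial_x+\rho_x,\quad t_{34}\mapsto\partial_z+\rho_z .
\]
For $t\in\{x,z\}$, let $\nabla_t$ be the derivation that sends both $y$ and $t$ to $[y,t]$ and kills the remaining letter. With respect to the basis of words, the transposes of the five operators send $f$ to
\[
fx,\qquad fy,\qquad fz,\qquad \nabla_x(f)+yf,\qquad \nabla_z(f),
\]
respectively. The commutator of either of the last two with right multiplication by $a$ is right multiplication by $\nabla_t(a)$. This gives \eqref{eq:relations} modulo $2$. All five operators lower the degree, so power series in them are defined.

Let $\phi$ be pentagonal over an $\F_2$-algebra, and let $w,w^\sharp$ be as in Lemma~\ref{lem:sharp}. Apply \eqref{eq:pentagon} to $w^\sharp$ and take the constant term. The transposes of $t_{13}+t_{23}$ and $t_{34}$ kill $1$, so the first factor on the left may be omitted. The span of the words ending in some $xz^m$ is stable under $t_{34}$ and is killed by $t_{23}$. Hence $\phi(t_{23},t_{34})w^\sharp=\phi(0,t_{34})w^\sharp=w^\sharp$. We obtain
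\[
\langle\phi,w^\sharp|_{z\to y}\rangle
=\sum_{v}\langle\phi,v|_{z\to y}\rangle\,\langle\phi,\Const(\partial_vw^\sharp)\rangle
=\langle\phi,w|_{z\to y}\rangle,
\]
where $v$ runs over the words in $x,z$.

By (P1) and (P2), a coefficient of $\phi$ does not change when the word is reversed and $x,y$ are exchanged. Apply this to the words of $w^\sharp|_{z\to y}$, and write $f(\bk):=\langle f,yx^{k_1-1}\cdots yx^{k_r-1}\rangle$. We find constants $a_{\bk,\bl}\in\F_2$ such that
\[
f(\bk)=\sum_{\bl}a_{\bk,\bl}\,f(\bl)\qquad\text{for all }f\in\cV_k,
\]
where $\bl$ runs over the indices of weight $k$ with all entries $\ge2$ and $k-2\dep(\bl)\le o(\bk)$. For such $\bl$ we have
\[
o(\bl)\le\sum_i(l_i-2)\le o(\bk),
\]
and the first inequality is strict unless all entries of $\bl$ lie in $\{2,3\}$.

Suppose that $f\in\cV_k$ vanishes on the $d_k$ indices with entries in $\{2,3\}$. By induction on $o(\bk)$, we get $f(\bk)=0$ whenever $k_r\ge2$. By (P1), $f$ also vanishes on every shuffle product with $x^m$ or $y^m$, $m\ge1$. These products, together with the words in $y\,\Z\langle x,y\rangle\,x$, span all words of length $k$ over $\Z$. Hence $f=0$.
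\end{proof}

\subsection{Words without $y^2$}

Put $y_k:=yx^{k-1}$ and $\cB:=\Lambda\langle y_2,y_3,\dots\rangle$. The words of this free algebra correspond to the indices without ones. Let $u\mapsto\widetilde u$ be the anti-automorphism of $\cB$ fixing every $y_k$. In $\h/(y^2)$, the left ideal generated by $y$ is $\bigoplus_{j\ge0}x^j\cB y$. For $f\in\h$ we may therefore define $f_{(j)}\in\cB$ by
\[
fy\equiv\sum_{j\ge0}x^jf_{(j)}\,y\pmod{(y^2)}.
\]
We use the same notation over $\F_2$ and over $\Q$. For $\psi\in\h$, the derivation $D_\psi$ kills $y$. It thus induces a derivation $\bar D_\psi$ of $\cB$, characterized by $D_\psi(uy)\equiv\bar D_\psi(u)\,y\pmod{(y^2)}$. Let $E$ be the derivation of $\cB$ with $E(y_k)=y_2y_k$.

\begin{lemma}\label{lem:formulas}
Let $\psi\in\h$ be primitive of degree $n$, and let $f\in\h$. Then
\begin{align}
\bar D_\psi(y_k)&=\sum_{j\ge0}\bigl(y_{k+j}\psi_{(j)}+(-1)^n\widetilde{\psi_{(j)}}\,y_{k+j}\bigr),\label{eq:Dbar}\\
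(\psi\circ f)_{(m)}&=\sum_{i+j=m}\psi_{(i)}f_{(j)}+\bar D_\psi(f_{(m)}),\label{eq:circ}\\
\{\tau,\psi\}_{(m)}&=2E(\psi_{(m)})-\mathbf{1}_{m=0}\,\bar D_\psi(y_2).\label{eq:bracket}
\end{align}
\end{lemma}

\begin{proof}
We compute modulo $(y^2)$. Reversing the words in $x,y$ multiplies $\psi$ by $(-1)^{n-1}$, so
\[
y\psi=(-1)^{n-1}\sum_j\widetilde{\psi_{(j)}}\,yx^j .
\]
Now \eqref{eq:Dbar} follows from $D_\psi(y_ky)=yx^{k-1}\psi y-y\psi x^{k-1}y$.

For $u\in\cB$, the identity $D_\psi(x^j)=[x^j,\psi]$ gives
\[
\psi\circ(x^juy)=x^j\psi uy+x^j\bar D_\psi(u)y .
\]
Since $uy$ begins with $y$, we have $\psi uy=\sum_ix^i\psi_{(i)}uy$. This proves \eqref{eq:circ}.

Finally, $\tau_{(0)}=y_2$ and $\tau_{(j)}=0$ for $j\ge1$. Thus $\bar D_\tau(y_k)=y_ky_2+y_2y_k$, that is,
\begin{equation}\label{eq:Dtau}
\bar D_\tau=2E-\ad(y_2).
\end{equation}
Applying \eqref{eq:circ} to $\tau\circ\psi$ and to $\psi\circ\tau$ gives \eqref{eq:bracket}.
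\end{proof}

For $\sigma_3$, the only nonzero components are $(\sigma_3)_{(0)}=-y_3$ and $(\sigma_3)_{(1)}=2y_2$. Hence
\begin{equation}\label{eq:Dthree}
\bar D_{\sigma_3}(y_k)=-[y_k,y_3]+2[y_{k+1},y_2].
\end{equation}

\section{Proof of the main theorem}

We first prove Theorem~\ref{thm:raising}. We then use it to compute the action of $\g$ on $y_2$ precisely enough to deduce Theorems~\ref{thm:motivic} and~\ref{thm:main}.

\subsection{A raising operator modulo $4$}\label{sec:raising}

Let $\psi\in\h$ be homogeneous of positive degree with $\sum_i\psi^{[i]}\in J$. For example, $\psi$ may be $\tau$ or a homogeneous element of $\g\cap\h$. Put
\[
h_i^\psi:=\psi^{[i+1]}+\cdots+\psi^{[5]}\qquad(0\le i\le5),
\]
and let $\delta_\psi$ be the derivation of $\cF$ with $\delta_\psi(b_i)=[b_i,h_i^\psi]$ for $1\le i\le5$.

\begin{lemma}\label{lem:delta}
For $\psi$ as above, the following hold modulo $J$.
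\begin{enumerate}
\item $\delta_\psi([b_i,b_{i+1}])\equiv0$.
\item $\delta_\psi(f^{[i]})\equiv(D_\psi f)^{[i]}+[f^{[i]},h_i^\psi]$ for $f\in\h$ and $1\le i\le5$.
\item $\Pi(\phi+\epsilon\,\psi\circ\phi)\equiv\Pi(\phi)+\epsilon\,\delta_\psi(\Pi(\phi))$ for every series $\phi$ over a $\Lambda$-algebra.
\item If $\psi\in\g$, then $\sum_i\{\tau,\psi\}^{[i]}\equiv\delta_\tau\bigl(\sum_i\psi^{[i]}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h_0^\psi\equiv0=h_5^\psi$, so the class of $h_i^\psi$ depends only on $i$ modulo $5$. Since $b_i$ commutes with $\psi^{[i]}=h_{i-1}^\psi-h_i^\psi$ modulo $J$, we get
\[
\delta_\psi(b_i)\equiv[b_i,h_i^\psi],\qquad
\delta_\psi(b_{i+1})\equiv[b_{i+1},h_i^\psi],\qquad
\delta_\psi(b_{i-1})\equiv[b_{i-1},h_i^\psi+\psi^{[i]}].
\]
This proves (1) and (2). We can rewrite (2) as
\begin{equation}\label{eq:edge}
(\psi\circ f)^{[i]}\equiv\delta_\psi(f^{[i]})+h_{i-1}^\psi f^{[i]}-f^{[i]}h_i^\psi .
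\end{equation}
In the product defining $\Pi$, the terms containing some $h_i^\psi$ telescope, and (3) follows.

Now let $\psi\in\g$. Summing \eqref{eq:edge} for $\tau\circ\psi$ and for $\psi\circ\tau$ gives
\[
\sum_i\{\tau,\psi\}^{[i]}\equiv\delta_\tau\Bigl(\sum_i\psi^{[i]}\Bigr)-\delta_\psi(\omega)+\Bigl[\omega,\sum_i\psi^{[i]}\Bigr].
\]
The last term lies in $J$. By Theorem~\ref{thm:facts}, both $\Phi$ and $\Phi+\epsilon\,\psi\circ\Phi$ are pentagonal. So (3) shows that $\delta_\psi(\Pi(\Phi))\equiv0$. The part of degree $2$ of $\Pi(\Phi)$ is $-\zeta(2)\omega$. Since $\cF/J$ is free, we conclude that $\delta_\psi(\omega)\in J$.
\end{proof}

Define $\Sq$ on $\cF$ by $b_i\mapsto b_i+b_i^2$, with components $\Sq^j$ as before. Then $\Sq^j(f^{[i]})=(\Sq^jf)^{[i]}$. The next lemma is the central computation.

\begin{lemma}\label{lem:theta}
The operator $\Theta:=\delta_\tau+2\,\Sq^2$ maps $J$ into $J+4\cF$.
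\end{lemma}

\begin{proof}
The map $\Sq^1$ is a derivation, and
\[
\Theta(uv)=\Theta(u)v+u\Theta(v)+2\,\Sq^1(u)\Sq^1(v).
\]
Hence the elements $u\in J$ with $\Sq^1(u)\in J+2\cF$ and $\Theta(u)\in J+4\cF$ form an ideal. This ideal contains $[b_i,b_{i+1}]$, by Lemma~\ref{lem:delta}(1) and because $\Sq([b_i,b_{i+1}])\in J$. It remains to show that it contains $\omega$.

We have $\Sq^1(\tau)=[y^2,x]+[y,x^2]\equiv\sigma_3\pmod2$ and $\sum_i\sigma_3^{[i]}\in J$. Therefore $\Sq^1(\omega)\in J+2\cF$.

Write $\tau_i:=\tau^{[i]}$ for $1\le i\le5$. By \eqref{eq:expansion} and the freeness of $\cF/J$, the part of degree $4$ of (P3) for $\Phi$ gives
\begin{equation}\label{eq:degreefour}
\sum_i(D_\tau\tau)^{[i]}\equiv\sum_i\tau_i^2+2\sum_{i<j}\tau_i\tau_j\pmod{J+4\cF}.
\end{equation}
Together with Lemma~\ref{lem:delta}(2), this yields, modulo $J+4\cF$,
\[
\delta_\tau(\omega)
\equiv\sum_i\tau_i^2+2\sum_{i<j}\tau_i\tau_j+\sum_{i<j}[\tau_i,\tau_j]
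\equiv\sum_i\tau_i^2-\sum_{i\ne j}\tau_i\tau_j
=2\sum_i\tau_i^2-\omega^2 .
\]
On the other hand, $\Sq^2(\tau)=[y^2,x^2]\equiv D_\tau(\tau)\pmod2$. So \eqref{eq:degreefour} also gives
\[
\Sq^2(\omega)\equiv\sum_i\tau_i^2\pmod{J+2\cF}.
\]
Thus $\Theta(\omega)\equiv4\sum_i\tau_i^2-\omega^2\equiv0\pmod{J+4\cF}$.
\end{proof}

The reduction of this lemma modulo $2$ determines the structure of $\cV$.

\begin{proposition}\label{prop:modtwo}
\leavevmode
\begin{enumerate}
\item Every $f\in\cV$ satisfies $f_{(0)}\in\F_2\langle y_2,y_3\rangle$ and $f_{(j)}=0$ for $j\ge1$.
\item Let $\chi\in\F_2\langle x,y\rangle$ be homogeneous of odd degree $n\ge3$. Suppose that $\chi$ is primitive and antisymmetric, and that $\sum_i\chi^{[i]}=0$ in $\F_2\otimes\cF/J$. Then $\chi$ is the reduction of an element of $\g_n\cap\h$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:theta}, we have $\delta_\tau(J)\subset J+2\cF$. If $\phi$ is pentagonal over an $\F_2$-algebra $R$, Lemma~\ref{lem:delta}(3) then shows that $\phi+\epsilon\,\tau\circ\phi$ is pentagonal over $R[\epsilon]$. Hence $\tau\circ\cV\subset\cV$. Proposition~\ref{prop:rigidity} gives $\sigma_3\circ\cV\subset\cV$.

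Let $T_2,T_3$ be letters of degrees $2,3$, acting on $\cV$ by $f\mapsto\tau\circ f$ and $f\mapsto\sigma_3\circ f$. Acting on $1$ defines a graded linear map
\[
\kappa\colon\F_2\langle T_2,T_3\rangle\longrightarrow\cV .
\]
By \eqref{eq:circ}, \eqref{eq:Dtau} and \eqref{eq:Dthree}, we have over $\F_2$
\[
(\tau\circ f)_{(j)}=f_{(j)}y_2,\qquad(\sigma_3\circ f)_{(j)}=f_{(j)}y_3 .
\]
So $f=\kappa(T_{k_1}\cdots T_{k_r})$ satisfies $f_{(0)}=y_{k_r}\cdots y_{k_1}$ and $f_{(j)}=0$ for $j\ge1$. In particular, $\kappa$ is injective. Both sides have dimension $d_k$ in degree $k$, so $\kappa$ is bijective. This proves (1).

Since $T_2$ and $T_3$ act by coderivations, $\kappa$ is a morphism of coalgebras when $T_2,T_3$ are declared primitive. The primitive elements of $\F_2\langle T_2,T_3\rangle$ form the free restricted Lie algebra on $T_2,T_3$. In odd degrees this coincides with the free Lie algebra. By Lazard elimination, the latter is the direct sum of $\F_2T_2$ and the free Lie algebra on the elements $\ad(T_2)^jT_3$, $j\ge0$, which have degrees $3,5,7,\dots$.

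By Theorem~\ref{thm:facts}(3), the primitive part of $\cV_n$ therefore has dimension $\dim_{\Q}\g_n$. It contains the reduction of $\g_n\cap\h$, which has the same dimension, so the two spaces are equal. Under the hypotheses of (2), we have $\chi(x,0)=\chi(0,y)=0$, because $x^n$ is not primitive. Thus $1+\epsilon\chi$ is pentagonal, and $\chi$ is a primitive element of $\cV_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:raising}]
Put $\psi^+:=\{\tau,\psi\}+2\,\Sq^2(\psi)$. By Lemma~\ref{lem:delta}(4) and Lemma~\ref{lem:theta},
\begin{equation}\label{eq:modfour}
\sum_i(\psi^+)^{[i]}\equiv\Theta\Bigl(\sum_i\psi^{[i]}\Bigr)\equiv0\pmod{J+4\cF}.
\end{equation}
The element $\{\tau,\psi\}$ is primitive and antisymmetric. Proposition~\ref{prop:modtwo}(2) therefore gives $\psi_1\in\g_{n+2}\cap\h$ with $\psi_1\equiv\{\tau,\psi\}\pmod2$. Consider
\[
\chi:=\tfrac12(\psi^+-\psi_1)=\tfrac12(\{\tau,\psi\}-\psi_1)+\Sq^2(\psi)\in\h .
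\]
It is antisymmetric. It is primitive modulo $2$, since $x+x^2$ and $y+y^2$ are. By \eqref{eq:modfour} and the freeness of $\cF/J$, we have $\sum_i\chi^{[i]}\in J+2\cF$. A second application of Proposition~\ref{prop:modtwo}(2) gives $\psi_2\in\g_{n+2}\cap\h$ with $\psi_2\equiv\chi\pmod2$. Then $\psi':=\psi_1+2\psi_2$ has the required property.
\end{proof}

\subsection{Linear independence and the proof of the main theorem}

Starting from $\sigma_3$, we use Theorem~\ref{thm:raising} to choose $\sigma_n\in\g_n\cap\h$, for all odd $n\ge3$, such that
\[
\sigma_{n+2}\equiv\{\tau,\sigma_n\}+2\,\Sq^2(\sigma_n)\pmod{4\h}.
\]
Put $g_n:=(\sigma_n)_{(0)}$ and $\bar D_n:=\bar D_{\sigma_n}$.

We study these derivations on the subring
\[
\cS:=\Lambda\langle y_2,y_3\rangle+2\cB=\Lambda\langle y_2,y_3\rangle\oplus2\cB^+,
\]
where $\cB^+\subset\cB$ is the ideal generated by $y_4,y_5,\dots$. Let $\mathcal{Q}$ be the quotient of $\F_2\langle A,B,C\rangle$ by the span of the words that contain $C$ at least twice. Let $u\mapsto\overline u$ be the homomorphism $\cB\to\mathcal{Q}$ sending $y_2,y_3,y_5$ to $A,B,C$ and all other $y_k$ to $0$. Define
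\[
\pi\colon\cS\longrightarrow\mathcal{Q},\qquad
\pi(u+2v):=\overline u+\overline v\qquad(u\in\Lambda\langle y_2,y_3\rangle,\ v\in\cB^+).
\]
Since $\overline v\,\overline{v'}=0$ for $v,v'\in\cB^+$, this is a ring homomorphism. It commutes with reversal of words, and $4\cB\subset\ker\pi\subset2\cB$. The value $\pi(u)$ depends only on the coefficients in $u$ of the words in $y_2,y_3,y_5$ with at most one $y_5$.

Let $\eta$ be the derivation of $\mathcal{Q}$ with $\eta(B)=C$ and $\eta(A)=\eta(C)=0$. Define $P_n\in\mathcal{Q}$, for odd $n\ge3$, by
\begin{equation}\label{eq:P}
P_3:=B,\qquad P_{n+2}:=[A,P_n]+\eta(P_n).
\end{equation}
Each $P_n$ is the image of a Lie polynomial over $\F_2$, and is therefore invariant under reversal.

\begin{lemma}\label{lem:inner}
For every odd $n\ge3$, the derivation $\bar D_n$ preserves $\cS$, and
\[
\pi(\bar D_nu)=[P_n,\pi(u)]\qquad(u\in\cS).
\]
\end{lemma}

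\begin{proof}
By Proposition~\ref{prop:modtwo}(1), we have $(\sigma_n)_{(j)}\in2\cB$ for $j\ge1$, and $g_n\equiv u_n\pmod{2\cB}$ for some homogeneous $u_n\in\Lambda\langle y_2,y_3\rangle$. In particular, $g_n\in\cS$. The map $\Sq$ preserves the ideal $(2,y^2)$, and modulo this ideal
\[
\Sq(y)\equiv y,\qquad\Sq(y_2)\equiv y_2+y_3,\qquad\Sq(y_3)\equiv y_3+y_5 .
\]
Hence $(\Sq^2\sigma_n)_{(j)}\in2\cB$ for $j\ge1$. Modulo $2$, the element $(\Sq^2\sigma_n)_{(0)}$ is obtained from $u_n$ by changing, in all possible ways, either two letters $y_2$ into $y_3$ or one letter $y_3$ into $y_5$. Also $\pi(2E(g_n))=\pi(2E(u_n))=0$. Therefore \eqref{eq:bracket} gives
\begin{align}
(\sigma_{n+2})_{(j)}&\in4\cB\qquad(j\ge1),\label{eq:higher}\\
g_{n+2}+\bar D_n(y_2)&\in2\cB,\qquad \pi\bigl(g_{n+2}+\bar D_n(y_2)\bigr)=\eta(\overline{u_n})=\eta(\pi(g_n)).\label{eq:next}
\end{align}

We prove the lemma, together with the equality $\pi(g_n)=P_n$, by induction on $n$. The equality holds for $g_3=-y_3$. Assume it for $n$, and consider the derivation
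\[
e_n(u):=\bar D_n(u)-[u,g_n]
\]
of $\cB$. If $n=3$, then $e_3(y_k)=2[y_{k+1},y_2]$ by \eqref{eq:Dthree}. If $n\ge5$, then \eqref{eq:Dbar} and \eqref{eq:higher} give
\[
e_n(y_k)\equiv(g_n-\widetilde{g_n})\,y_k\pmod{4\cB},
\]
and $g_n-\widetilde{g_n}\in\ker\pi$ because $P_n$ is invariant under reversal. In both cases $e_n(\cB)\subset2\cB$ and $e_n(y_2),e_n(y_3)\in\ker\pi$. It follows that $e_n(\cS)\subset\ker\pi$, which proves the lemma for $n$. Finally, \eqref{eq:next} now gives $\pi(g_{n+2})=[A,P_n]+\eta(P_n)=P_{n+2}$.
\end{proof}

\begin{lemma}\label{lem:independence}
The elements
\[
\ad(P_{n_1})\cdots\ad(P_{n_l})(A)\in\mathcal{Q}\qquad(l\ge1,\ n_1,\dots,n_l\ge3\text{ odd})
\]
are linearly independent over $\F_2$.
\end{lemma}

\begin{proof}
For $n=2j+3$, put $B_n:=\ad(A)^jB$ and $C_n:=\ad(A)^jC$. In the lexicographic order with $A$ largest, their leading words are $A^jB$ and $A^jC$. Hence the elements $B_n$ and $C_n$ freely generate a subalgebra of $\F_2\langle A,B,C\rangle$.

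By \eqref{eq:P}, the difference $P_n-B_n$ is linear in $C$. So $\eta(P_n)=C_n$ and $[P_n,A]=P_{n+2}+C_n$. The element attached to $\bn=(n_1,\dots,n_l)$ is therefore
\begin{equation}\label{eq:twoterms}
\ad(P_{n_1})\cdots\ad(P_{n_{l-1}})(P_{n_l+2})+\ad(B_{n_1})\cdots\ad(B_{n_{l-1}})(C_{n_l}).
\end{equation}
Suppose that a linear combination of these elements, with coefficients $a_{\bn}\in\F_2$, vanishes. In the free algebra $\F_2\langle X_3,X_5,\dots\rangle$, put
\[
L:=\sum_{\bn}a_{\bn}\ad(X_{n_1})\cdots\ad(X_{n_{l-1}})(X_{n_l+2}).
\]
Setting $C=0$ in the relation gives $L(B_3,B_5,\dots)=0$, and hence $L=0$. Then $L(P_3,P_5,\dots)=0$ as well. So the first terms in \eqref{eq:twoterms} cancel, and
\[
\sum_{\bn}a_{\bn}\ad(B_{n_1})\cdots\ad(B_{n_{l-1}})(C_{n_l})=0 .
\]
This relation is linear in $C$, so it holds in $\F_2\langle A,B,C\rangle$. Expand it in the free generators $B_n,C_n$, and keep the monomials that end in some $C_n$. We get
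\[
\sum_{\bn}a_{\bn}B_{n_1}\cdots B_{n_{l-1}}C_{n_l}=0,
\]
so every $a_{\bn}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motivic}]
For $k=0$ we have $c(2)=1$. Let $k\ge1$, and let $\bn=(n_1,\dots,n_l)$ be a tuple of odd integers $\ge3$ with sum $k$. The series
\[
g:=(1+\epsilon_1\sigma_{n_1})\star\cdots\star(1+\epsilon_l\sigma_{n_l})
\]
is a point of $\mathcal{G}$ over $R:=\Q[\epsilon_1,\dots,\epsilon_l]/(\epsilon_1^2,\dots,\epsilon_l^2)$, that is, a homomorphism $\cA\to R$. Taking the coefficient of $\epsilon_1\cdots\epsilon_l$ defines a linear form $\lambda_{\bn}$ on $\cA_k$. In $g^{-1}xg=\theta_g(x)$, the coefficient of $\epsilon_1\cdots\epsilon_l$ is $D_{\sigma_{n_1}}\cdots D_{\sigma_{n_l}}(x)$. Multiplying by $y$ on both sides and reducing modulo $(y^2)$, we obtain
\[
F_{\bn}:=\bar D_{n_1}\cdots\bar D_{n_l}(y_2)
=\sum_{\substack{r\ge1,\ k_1,\dots,k_r\ge2\\k_1+\cdots+k_r=k+2}}(-1)^{r-1}\lambda_{\bn}\bigl(c(k_1,\dots,k_r)\bigr)\,y_{k_1}\cdots y_{k_r}.
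\]
By Lemma~\ref{lem:inner}, we have $F_{\bn}\in\cS$ and $\pi(F_{\bn})=\ad(P_{n_1})\cdots\ad(P_{n_l})(A)$.

Let $W\subset\cA_k$ be the span of the classes of $c(\bk)$ with $\bk\in\mathbb{J}_{k+2}$. Suppose that a nontrivial rational combination $\sum_{\bn}a_{\bn}\lambda_{\bn}$ vanishes on $W$. After scaling, all $a_{\bn}$ lie in $\Lambda$ and one of them is a unit. In $\sum_{\bn}a_{\bn}F_{\bn}$, every word with index in $\mathbb{J}_{k+2}$ has coefficient zero. Hence $\sum_{\bn}a_{\bn}\pi(F_{\bn})=0$, contrary to Lemma~\ref{lem:independence}.

The restrictions of the forms $\lambda_{\bn}$ to $W$ are thus linearly independent. By Theorem~\ref{thm:facts}(3), there are $\dim_{\Q}\cA_k$ of them, so $W=\cA_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:inclusions}, it suffices to show that $\cZ_{k-s}\Psi_s\subset\cT_k^{\ge2}$ for $2\le s\le k$. We use induction on $k$, the case $k=2$ being clear. Termwise differentiation and the harmonic product give
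\[
\frac{d}{dz}\cT_{k-1}^{\ge2}\subset\cT_k^{\ge2}\quad(k\ge3),\qquad
\Psi_2\cdot\cT_{k-2}^{\ge2}\subset\cT_k^{\ge2}\quad(k\ge4).
\]
For $s\ge3$, the claim follows from the induction hypothesis and $\Psi_{s-1}'=-(s-1)\Psi_s$.

Next, let $k\ge4$ and $\alpha\in\cZ_{k-4}$. The classical identity $\Psi_2^2=\Psi_4+4\zeta(2)\Psi_2$ gives
\[
4\zeta(2)\alpha\Psi_2=\Psi_2\cdot(\alpha\Psi_2)-\alpha\Psi_4\in\cT_k^{\ge2}.
\]

Finally, let $\bk\in\mathbb{J}_k$. Then $\Psi_{\bk}\in\cT_k^{\ge2}$, and the terms with $s\ge3$ in \eqref{eq:reduction} lie in $\cT_k^{\ge2}$. Hence the period of $c(\bk)$, multiplied by $\Psi_2$, lies in $\cT_k^{\ge2}$. By Theorem~\ref{thm:motivic}, these periods span $\cZ_{k-2}$ modulo $\zeta(2)\cZ_{k-4}$, where $\cZ_{-1}:=0$. Therefore $\cZ_{k-2}\Psi_2\subset\cT_k^{\ge2}$.
\end{proof}

We close with the consequence for finite and symmetric MZVs. For an index $\bl=(l_1,\dots,l_s)$, these are defined by
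\begin{align*}
\zeta_{\mathrm{fin}}(\bl)&:=\Bigl(\sum_{0<n_1<\cdots<n_s<p}\frac1{n_1^{l_1}\cdots n_s^{l_s}}\bmod p\Bigr)_p\in\prod_p\F_p\Big/\bigoplus_p\F_p,\\
\zeta_{\mathrm{sym}}(\bl)&:=\sum_{i=0}^s(-1)^{l_{i+1}+\cdots+l_s}\zeta(l_1,\dots,l_i)\,\zeta(l_s,\dots,l_{i+1}),
\end{align*}
where $p$ runs over the primes and divergent MZVs are shuffle regularized.

\begin{corollary}\label{cor:finite}
Let $k\ge2$.
\begin{enumerate}
\item The space $\cZ_k/\zeta(2)\cZ_{k-2}$ is spanned by the classes of $\zeta_{\mathrm{sym}}(\bl)$, where $\bl$ has weight $k$ and entries in $\{1,2\}$.
\item Every finite MZV of weight $k$ is a $\Q$-linear combination of the values $\zeta_{\mathrm{fin}}(\bl)$, where $\bl$ has weight $k$ and entries in $\{1,2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The motivic lift of $\zeta_{\mathrm{sym}}(\bl)$ is
\[
\zeta^{\m}_{\mathrm{sym}}(\bl)=(-1)^s\bigl\langle\Phi^{\m}y(\Phi^{\m})^{-1},\ yx^{l_1-1}\cdots yx^{l_s-1}y\bigr\rangle .
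\]
As in \cite{HiroseMultitangent}, we exchange $x$ and $y$. By (P2), this takes $(\Phi^{\m})^{-1}x\Phi^{\m}$ to $\Phi^{\m}y(\Phi^{\m})^{-1}$. If $\bk\in\mathbb{J}_{k+2}$, it takes $x^{k_1-1}y\cdots yx^{k_r-1}$ to a word that begins and ends with $y$ and has no factor $xx$. Hence $c(\bk)=\pm\zeta^{\m}_{\mathrm{sym}}(\bl)$ for an index $\bl$ of weight $k$ with entries in $\{1,2\}$. By Theorem~\ref{thm:motivic}, such elements span $\cA_k$, and (1) follows by taking periods.

By results of Akagi--Hirose--Yasuda and Jarossay, as stated in \cite[Theorem~8.11]{Rosen}, the finite MZVs satisfy every linear relation satisfied by the classes of $\zeta^{\m}_{\mathrm{sym}}(\bl)$ in $\cA$. This gives (2).
\end{proof}

\end{document}
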